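\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\begin{document}
\title{Disorder Chaos in the Marginal Long-Range Random-Field Ising Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A disordered system is chaotic if a slight perturbation of the disorder produces a nearly orthogonal ground state. Chaos is known for several spin glasses, whereas the existing rigorous results for the ferromagnetic random-field Ising model assert stability. This paper proves that the random-field Ising chain with couplings $|x-y|^{-3/2}$ becomes chaotic as the strength $\eps$ of its Gaussian field tends to zero. We first establish a regularity estimate for ground-state interfaces, and deduce that the boundary influence decreases by at most $e^{-c/\eps^2}$ per dyadic scale until it falls below any prescribed constant. We then show that every spin is close to a monotone function of the field whose first-order Hoeffding projection is exponentially small. Together these results imply that the thermodynamic-limit overlap of two ground states whose fields have correlation $e^{-t}$ tends to zero whenever $\eps\to0$ and $t/\eps^2\to\infty$. They also imply that the ground-state energy is superconcentrated in the weak-field limit, and that the correlation length is doubly exponential in $\eps^{-2}$.
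\end{abstract}

\section{Introduction}

The random-field Ising model (RFIM) describes a ferromagnet whose spins are exposed to independent random fields. The Imry--Ma argument \cite{IM} compares the interaction across the boundary of a region with the total field inside it. For a chain with couplings $|x-y|^{-\alpha}$, $1<\alpha<2$, and an interval of length $L$, these quantities have orders $L^{2-\alpha}$ and $\eps\sqrt L$, where $\eps$ is the field strength. The exponent $\alpha=3/2$ is therefore marginal. A weak field preserves long-range order for $\alpha<3/2$ \cite{COP1,DHM} and destroys it for $\alpha\ge3/2$ \cite{AW}. The lengths of runs of equal spins in the latter regime were estimated in \cite{COP2}.

Disorder chaos was predicted for spin glasses in \cite{FH,BM}. It has been proved for the Sherrington--Kirkpatrick model \cite{C09}, for the site overlap of the Edwards--Anderson ground state \cite{C23}, and for further spin glasses \cite{CKS}. Whether the RFIM shares such glassy features has long been debated. Correlation inequalities exclude a spin-glass phase \cite{KRZ} and replica symmetry breaking \cite{C15}, although the latter reappears if the field vanishes with the volume \cite{C24}. Numerical work on chaos found only a weak form of it \cite{AR}, and it was observed in \cite{C09} that on graphs of bounded degree the RFIM is not superconcentrated and has a stable site overlap.

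This stability has a local cause. When the couplings are summable, a spin is fixed by its own field with positive probability, so the overlap is positive for every fixed $\eps$. The cause disappears as $\eps\to0$, which is thus the regime in which to ask whether a ferromagnet can be chaotic. The two simplest cases suggest that it cannot. Without couplings each spin is the sign of its own field, and with overwhelming couplings each spin is the sign of the total field. In both cases the mean overlap for fields of correlation $e^{-t}$ is $\frac2\pi\arcsin e^{-t}$, whatever the value of $\eps$. To our knowledge, no ferromagnetic RFIM has been proved to be chaotic.

In this paper, we prove that the marginal chain is chaotic. With $Q_N(t)$ denoting the overlap of the two ground states on $N$ sites, we show that
\begin{equation}\label{eq:intro}
\limsup_{N\to\infty}\E|Q_N(t)|\longrightarrow0
\qquad\text{as }\eps\to0,\quad t/\eps^2\to\infty .
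\end{equation}
The mechanism is that all scales are comparable at the marginal exponent. At each scale the field overturns only rare droplets, so the spins are fixed by rare events spread over exponentially many scales. The main difficulty is that these droplets eventually fill most of the chain, which excludes a perturbative analysis around the constant configurations. We use instead the extremal states of a smaller scale as reference configurations, and control the resulting errors by an induction over scales.

Several ingredients are adapted from earlier work. The interface estimate follows the density estimates for nonlocal minimal surfaces \cite{CRS}. The comparison of energies by symmetry and concentration is as in \cite{DZ}, and the Gaussian shift arguments go back to \cite{AW,AP}. The last step is the noise-sensitivity criterion of \cite{BKS} in its Gaussian form \cite{KMS}. We prove the versions that we need.

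Section~\ref{sec:model} specifies the model and the comparison tools. Section~\ref{sec:reg} studies interfaces, and Section~\ref{sec:slow} carries out the induction over scales. Section~\ref{sec:chaos} bounds the first-order projection and proves \eqref{eq:intro}. Section~\ref{sec:con} concludes, and the appendices contain the longer proofs.

\section{System Model}\label{sec:model}

An interval of \emph{level} $k$ consists of $2^k$ consecutive integers. Its level-$l$ \emph{blocks} are the members of its partition into level-$l$ intervals. Two intervals are \emph{adjacent} if they are disjoint and their union is an interval. The average of a configuration $\sigma$ over $I$ is $s_I(\sigma)$. We fix $\delta\in(0,1/4)$ and always take $\eps$ sufficiently small in terms of $\delta$. The positive constants $c,C$ may change from line to line. They are absolute in this section and in Appendices A--C, and may depend on $\delta$ elsewhere.

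\subsection{Ground States and Overlap}

Let $J_{xy}=|x-y|^{-3/2}$ and $J(A,B)=\sum_{x\in A,y\in B}J_{xy}$, and let $h=(h_x)_{x\in\mathbb Z}$ be independent standard Gaussian variables. For a finite interval $I$ and $f\in\mathbb R^I$, a \emph{ground state} is a maximizer over $\{\pm1\}^I$ of
\begin{equation}
H_I^f(\sigma)\triangleq\sum_{x<y\text{ in }I}J_{xy}\sigma_x\sigma_y+\sum_{x\in I}(\eps h_x+f_x)\sigma_x .
\end{equation}
The maximum is $\cE_I(f)$. If $f$ is independent of $h|_I$, the maximizer $\sigma^I(f)$ is almost surely unique, and we put $S_I(f)=s_I(\sigma^I(f))$. The function $\cE_I$ is convex with gradient $\sigma^I(f)$.

A boundary condition $\xi\in[-1,1]^{\mathbb Z\setminus I}$ corresponds to $f_x=\sum_{y\notin I}J_{xy}\xi_y$. The constant boundary condition $\mu$ gives $f=\mu b$, where $b_x=J(\{x\},I^c)$. The interval to which $b$ refers will be clear from the context. We have
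\begin{equation}\label{eq:b}
|I|^{-1/2}\le b_x\le C\operatorname{dist}(x,I^c)^{-1/2},\qquad
\sum_{x\in A}b_x\le C\sqrt{|A|}\quad(A\subseteq I).
\end{equation}
Let $h^t=e^{-t}h+\sqrt{1-e^{-2t}}\,h'$, where $h'$ is an independent copy of $h$. For ground states $\sigma,\sigma^t$ on $\{1,\dots,N\}$ with disorders $h,h^t$, the overlap is $Q_N(t)\triangleq N^{-1}\sum_x\sigma_x\sigma_x^t$.

\subsection{Comparison Estimates}

The restriction of a ground state to a subinterval is a ground state for the induced boundary condition. By supermodularity, if $f\le f'$ and $\sigma,\sigma'$ are respective ground states, then so are $\sigma\wedge\sigma'$ and $\sigma\vee\sigma'$. Let $\tau^{l,\pm}$ be the configuration equal to $\sigma^B(\pm b)$ on each level-$l$ block $B$ of a given interval. Every ground state on that interval, with any boundary condition, then satisfies
\begin{equation}\label{eq:sandwich}
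\tau^{l,-}\le\sigma\le\tau^{l,+}.
\end{equation}
For $I$ of level $k$, define
\begin{equation}
M_k(\mu)\triangleq\E S_I(\mu b),\qquad m_k\triangleq M_k(1),
\end{equation}
and put $m_k=1$ for $k<0$. The \emph{boundary influence} $m_k$ is nonnegative and nonincreasing.

\begin{lemma}\label{lem:comp}
Let $|I|=L$, $0<\lambda\le1/2$, $w>0$, and $-2\le\mu\le\mu'\le2$.
\begin{itemize}
\item[(a)] If $\sigma$ is a ground state for $f\ge g-e$, where $e\ge0$, then
$s_I(\sigma)\ge S_I(g-wL^{-1/2})-2\|e\|_1/(w\sqrt L)$.
\item[(b)] If $\xi$ has average at least $\mu$ on every interval adjacent to $I$ of length in $[\lambda L,L/\lambda]$, then its ground states satisfy
$s_I(\sigma)\ge S_I((\mu-w)b)-C\sqrt\lambda/w$.
\item[(c)] There is a deterministic $g$ with $(\mu-w)b\le g\le\mu'b$ such that
\[
\|\mu'b-g\|_2\le C(\mu'-\mu)\sqrt{\ln(1/\lambda)}+w,\qquad
S_I(\mu b)\ge S_I(g)-C\sqrt\lambda/w .
\]
\end{itemize}
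\end{lemma}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

Reversing all signs gives the corresponding upper bounds. We also use Gaussian concentration for $\cE_I(f)$, which is $\eps\sqrt{|I|}$-Lipschitz in $h$. Finally, if $|Z|\le2$ and $\|v\|_2\le1$, then H\"older's inequality and the Gaussian change-of-measure formula give
\begin{equation}\label{eq:holder}
\|\E[Zh]\|_2\le C(\E|Z|)^{0.9},\qquad \E|Z(h+v)|\le C(\E|Z(h)|)^{0.9}.
\end{equation}

\section{Interface Analysis on Regular Disorder}\label{sec:reg}

The analysis uses the parameters
\begin{equation}
\mu_0=1/K,\qquad r=2\lceil c_0\eps^{-2}\rceil,\qquad\theta=2^{-r/10}.
\end{equation}
The large constant $K=K(\delta)$ is fixed in Lemma~\ref{lem:interface}, and the small constant $c_0=c_0(\delta)$ is fixed afterwards in Theorem~\ref{thm:slow}. The induction hypothesis at level $k$ is
\begin{equation}\label{eq:P}
m_{k-r}-M_k(\mu_0)\le\theta .
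\end{equation}
It says that a weak positive boundary condition produces almost the same state as plus boundary conditions imposed $r$ levels lower. In particular, it implies $m_{k-r}-m_k\le\theta$.

\subsection{Regular Intervals}

Suppose that \eqref{eq:P} holds at a level $k\ge r$, and let $I$ have level $k$. We have $S_I(\mu_0b)\le S_I(b)\le s_I(\tau^{k-r,+})$. The outer terms differ by at most $\theta$ in mean, and the last one is an average of $2^r$ independent variables of mean $m_{k-r}$. Hence
\begin{equation}\label{eq:Y}
Y_I\triangleq\max\{|S_I(b)-m_k|,\ |S_I(\mu_0b)-m_k|\}\quad\text{satisfies}\quad\E Y_I\le C\theta .
\end{equation}

An interval $B$ of level $l$ and length $\ell$ is called \emph{regular} if, for both signs and every subinterval $I\subseteq B$,
\begin{align}
\Big|\sum_{x\in I}\big(\sigma^B_x(\pm b)\mp m_l\big)\Big|&\le\mu_0^2\ell,\label{eq:R1}\\
H_B^0(\sigma^B(\pm b))&\ge\cE_B(0)-C_0\mu_0\sqrt\ell .\label{eq:R2}
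\end{align}
Here $C_0$ is an absolute constant supplied by the next lemma. Thus both extremal states have flat profiles, and both are nearly optimal without a boundary field.

\begin{lemma}\label{lem:regular}
There is $c_1>0$, depending only on $\mu_0$, with the following property. If \eqref{eq:P} holds at a level $l\ge r$, then a level-$l$ interval is regular with probability at least $1-e^{-c_1/\eps^2}$.
\end{lemma}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

\subsection{Sparsity of Interfaces}

A block $W$ of $\Lambda$ is \emph{positive} for $\sigma$ if every interval adjacent to $W$ of length in $[2^{-r/2}|W|,2^{r/2}|W|]$ lies in $\Lambda$ and carries a $\sigma$-average of at least $3\mu_0$. It is \emph{negative} if it is positive for $-\sigma$. For a positive block of level $l$ in a ground state, Lemma~\ref{lem:comp}(b) with $w=\mu_0$ and \eqref{eq:sandwich} yield
\begin{equation}\label{eq:positive}
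|s_W(\sigma)-m_l|\le Y_W+C\theta .
\end{equation}
The following deterministic lemma shows that most blocks have a sign.

\begin{lemma}\label{lem:interface}
There are $K=K(\delta)\ge6/\delta$ and $c_2=c_2(\delta)>0$ such that the following holds. Let $\Lambda$ have level $k\ge5r$, and let $m\in[\delta,1]$. Suppose that, for $k-4r\le l<k$, all level-$l$ blocks of $\Lambda$ are regular and $|m_l-m|\le\mu_0^2$.
\begin{itemize}
\item[(a)] In every ground state, with any boundary condition, all but a fraction $e^{-c_2r}$ of the level-$(k-r)$ blocks are positive or negative.
\item[(b)] Suppose in addition that
\begin{equation}\label{eq:sign}
|\cE_\Lambda(\mu_0b)-\cE_\Lambda(-\mu_0b)|\le\tfrac12\mu_0\delta\sqrt{|\Lambda|}.
\end{equation}
Then every level-$(k-3r)$ block $W$ with $\operatorname{dist}(W,\Lambda^c)>2^{r/2}|W|$ is positive for $\sigma^\Lambda(\mu_0b)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
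See Appendix C.
\end{IEEEproof}

\section{Slow Decay of the Boundary Influence}\label{sec:slow}

\subsection{Induction over Scales}

The induction closes because the error at a new scale is a product of two small quantities. One is the deviation of the field acting on a block from its typical value, and the other is the response of the block to this deviation.

\begin{theorem}[Slow decay]\label{thm:slow}
If $c_0=c_0(\delta)$ is small enough, then \eqref{eq:P} holds for every $k\ge0$ with $m_{k-1}\ge\delta$.
\end{theorem}
\begin{IEEEproof}
Let $\Lambda$ have level $k$, and suppose first that $k<5r$. For small $c_0$, with probability at least $1-\theta/2$ all coefficients of $\eps h$ in the orthonormal Haar basis of $\Lambda$ have modulus less than $\mu_0$. Let $\emptyset\ne A\subseteq\Lambda$. If a block $D$ has halves containing $a'$ and $a''$ points of $A$, then at least $|a'-a''||D|/2$ pairs in $A\times(\Lambda\setminus A)$ have one point in each half. Their total coupling is at least $|a'-a''|/(2\sqrt{|D|})$. Expanding $\mathbf 1_A$ in the Haar basis and using \eqref{eq:b}, we obtain
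\[
\Big|\sum_{x\in A}\eps h_x\Big|<J(A,\Lambda\setminus A)+\mu_0\sum_{x\in A}b_x .
\]
Hence $\sigma^\Lambda(\mu_0b)\equiv1$ on this event, and \eqref{eq:P} follows.

Now let $k\ge5r$, assume \eqref{eq:P} at all lower levels, and put $m=m_{k-1}$ and $j=k-2r$. Then $|m_l-m|\le5\theta$ for $k-5r\le l<k$. The difference in \eqref{eq:sign} has mean zero by symmetry. By concentration, Lemma~\ref{lem:regular}, and a union bound over $2^{4r+1}$ blocks, the hypotheses of Lemma~\ref{lem:interface}(b) hold with probability at least $1-\theta^2$ if $c_0$ is small.

For a level-$j$ interval $B$, let $Z_B$ be the largest average of $Y_W$ over a run of at most $2^{3r/2}$ consecutive level-$(j-r)$ intervals $W$ whose union is adjacent to $B$. This variable is independent of $h|_B$. Rounding the run lengths up to powers of two and using \eqref{eq:Y} gives $\E Z_B\le Cr\theta$. For a large constant $C_1$, set
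\[
\mu^-=\max\{m-Z_B-C_1\theta,\,2\mu_0\},\qquad \mu^+=\min\{m+Z_B+C_1\theta,\,1\}.
\]
Let $B$ be a block at distance more than $2^{r/2+1}|B|$ from $\Lambda^c$, and let $\sigma=\sigma^\Lambda(\mu_0b)$. On the event just described, positivity of the level-$(j-r)$ blocks and \eqref{eq:positive} show that $\sigma$ has average at least $\mu^-+\theta$ on every interval adjacent to $B$ of length in $[2^{-r/2}|B|,2^{r/2}|B|]$. Lemma~\ref{lem:comp}(b), with $\lambda=2^{-r/2}$ and $w=\theta$, gives $s_B(\sigma)\ge S_B(\mu^-b)-C\theta^{3/2}$. Averaging over $B$ proves the first of the inequalities
\begin{equation}\label{eq:two}
M_k(\mu_0)\ge\E M_j(\mu^-)-C\theta^{3/2},\qquad m_{k-r}\le\E M_j(\mu^+)+C\theta^{3/2}.
\end{equation}
The second follows in the same way in the plus state of a level-$(k-r)$ interval. It requires only the bound $s_W(\sigma)\le S_W(b)\le m+Y_W+C\theta$, which always holds.

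It remains to bound the slope of $M_j$. Let $2\mu_0\le\mu\le\mu'\le1$, and take $g$ from Lemma~\ref{lem:comp}(c), with the same $\lambda$ and $w$. Every $f$ on the segment from $g$ to $\mu'b$ lies between $\mu_0b$ and $b$, so $|S_B(f)-m_j|\le Y_B$. By \eqref{eq:holder} and \eqref{eq:Y},
\[
\|\nabla_f\E S_B(f)\|_2=\eps^{-1}\|\E[(S_B(f)-m_j)h]\|_2\le C\eps^{-1}\theta^{0.9}.
\]
Therefore $M_j(\mu')-M_j(\mu)\le C\sqrt r\,\eps^{-1}\theta^{0.9}(\mu'-\mu+\theta)+C\theta^{3/2}$. Since $\E(\mu^+-\mu^-)\le Cr\theta$, \eqref{eq:two} gives
\[
m_{k-r}-M_k(\mu_0)\le Cr^{3/2}\eps^{-1}\theta^{1.9}+C\theta^{3/2}\le\theta ,
\]
because $\theta$ is exponentially small in $\eps^{-2}$.
\end{IEEEproof}

\subsection{Two-Phase Structure and Correlation Length}

\begin{proposition}[Two-phase structure]\label{prop:two}
There is $\rho=e^{-c/\eps^2}\ge\theta$ with the following property. If $\Lambda$ has level $k\ge5r$ and $m_{k-1}\ge\delta$, then there is an event of probability at least $1-\rho$, depending only on $h|_\Lambda$, on which every ground state with any boundary condition satisfies $\big||s_W(\sigma)|-m_k\big|\le\rho$ for all but a fraction $\rho$ of the level-$(k-r)$ blocks $W$.
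\end{proposition}
\begin{IEEEproof}
As in the preceding proof, Lemma~\ref{lem:interface}(a) applies with probability at least $1-\theta^2$. By Markov's inequality, with probability at least $1-C\theta^{1/4}$, at most a fraction $\theta^{1/4}$ of the blocks have $\max\{Y_W(h),Y_W(-h)\}>\sqrt\theta$. Apply \eqref{eq:positive} and its mirror image.
\end{IEEEproof}

From now on, let
\begin{equation}
n\triangleq\min\{k:m_k\le2\delta\},\qquad R\triangleq2\lceil\eps^{-3}\rceil .
\end{equation}

\begin{theorem}[Correlation length]\label{thm:length}
The length $2^n$ is doubly exponential, in the sense that $e^{c/\eps^2}\le n\le e^{C/\eps^2}$.
\end{theorem}
\begin{IEEEproof}
Theorem~\ref{thm:slow} gives $m_{k-1}-m_k\le\theta$ for $k\le n$, which proves the lower bound. For the upper bound, let $I$ have level $k$ with $R\le k<n$. The upper version of Lemma~\ref{lem:comp}(a), with $e=b$, gives $S_I(b-w|I|^{-1/2})\le S_I(0)+C/w$. Since $\E S_I(0)=0$, the left side has mean at most $\delta$ for a constant $w=w(\delta)$. This change of field is a shift of $h$ of norm $w/\eps$, so the Cauchy--Schwarz inequality yields
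\[
\delta^2\le e^{w^2/\eps^2}\,\E(S_I(b)-m_k)^2 .
\]
Comparison with $\tau^{k-R,+}$ bounds the last expectation by $C(m_{k-R}-m_k+2^{-R/2})$. Hence $m_{k-R}-m_k\ge e^{-C/\eps^2}$. These differences sum to at most $R$, and the upper bound follows.
\end{IEEEproof}

\section{Disorder Chaos for the Marginal Chain}\label{sec:chaos}

\subsection{First-Order Projection of a Spin}

Partition $\mathbb Z$ into level-$n$ intervals, called \emph{cells}, with a uniform random offset independent of $h$. Let $\hat\sigma$ equal $\sigma^I(b)$ on each cell $I$, and put $\varphi_x(h)=\E[\hat\sigma_x\mid h]$. The process $\hat\sigma$ is stationary with mean $m_n$. The function $\varphi_x$ is nondecreasing and depends only on the fields within distance $2^n$ of $x$. Its first-order Hoeffding projection is measured here by the weight of its linear part,
\begin{equation}
\mathcal I\triangleq\sum_y(\E[\varphi_0h_y])^2=\|\E[\hat\sigma_0h]\|_2^2 .
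\end{equation}

Let $\Delta_k=s_{D'}(\hat\sigma)-s_{D''}(\hat\sigma)$, where $D',D''$ are the halves of a level-$k$ interval. Let $s_k$ be the average of $\hat\sigma$ over such an interval. By stationarity,
\begin{equation}\label{eq:v}
v_k\triangleq\tfrac14\E\Delta_k^2=\E s_{k-1}^2-\E s_k^2,\qquad\sum_{k\ge1}v_k\le1 .
\end{equation}
The next lemma shows that the first moment of $\Delta_k$ is almost as small as its second moment and the nearby decrements of the boundary influence. This expresses the fact that $\Delta_k$ is carried by rare droplets.

\begin{lemma}\label{lem:rare}
We have $\sum_{k<3R}v_k+\sum_{k>n-3R}v_k\le CR\rho$. For $3R\le k\le n-3R$, define
\[
\gamma_k\triangleq\sum_{|l-k|\le2R}v_l+(m_{k-R}-m_{k+R})+2^{-R/10}.
\]
Then $\gamma_k\le CR\rho$, $\sum_k\gamma_k\le CR$, and $\E|\Delta_k|\le\eps^{-C}\gamma_k^{0.9}$.
\end{lemma}
\begin{IEEEproof}
See Appendix D.
\end{IEEEproof}

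\begin{proposition}[Small linear part]\label{prop:proj}
We have $\mathcal I\le e^{-c/\eps^2}$.
\end{proposition}
\begin{IEEEproof}
Apply Parseval's identity in the Haar basis of a level-$p$ interval to the vectors $\E[\hat\sigma_xh]$, all of which have squared norm $\mathcal I$. This gives
\[
\mathcal I=\frac14\sum_{k=1}^p\|\E[\Delta_kh]\|_2^2+\|\E[s_ph]\|_2^2 .
\]
The last term is at most $\operatorname{Var}(s_p)$, which tends to zero as $p\to\infty$. By Bessel's inequality, the $k$th term contributes at most $v_k$. We use this bound outside $[3R,n-3R]$, and \eqref{eq:holder} inside. Lemma~\ref{lem:rare} then yields
\[
\mathcal I\le CR\rho+\eps^{-C}\sum_k\gamma_k^{1.62}\le\eps^{-C}\rho^{0.62},
\]
which proves the claim.
\end{IEEEproof}

\subsection{Vanishing of the Overlap}

\begin{theorem}[Disorder chaos and superconcentration]\label{thm:main}
For every $\delta\in(0,1/4)$ there are $c,\eps_0>0$ such that, for $\eps<\eps_0$, all $t>0$, and arbitrary boundary conditions in the two systems,
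\begin{equation}\label{eq:main}
\limsup_{N\to\infty}\E|Q_N(t)|\le10\delta+\exp\big(-c\min\{t,1\}/\eps^2\big).
\end{equation}
In particular, \eqref{eq:intro} holds. Moreover,
\begin{equation}\label{eq:super}
\lim_{\eps\to0}\limsup_{N\to\infty}\frac{\operatorname{Var}\big(\cE_{\{1,\dots,N\}}(0)\big)}{\eps^2N}=0 .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Let $P_t$ be the Ornstein--Uhlenbeck semigroup, and let $w_d$ be the Hermite weight of $\varphi_0$ in degree $d$. Put
\[
\Gamma(t)=\operatorname{Cov}(\varphi_0(h),\varphi_0(h^t))=\sum_{d\ge1}e^{-dt}w_d,\qquad\psi=P_{1/4}\varphi_0 .
\]
Monotonicity gives $\E|\partial_y\psi|=\E\partial_y\psi\le\E[\varphi_0h_y]$. Also $\sum_y\E(\partial_y\psi)^2=\sum_dde^{-d/2}w_d\le1$. Let $q=1+e^{-1/2}$ and $\kappa=2/q-1>0$. The Gaussian Poincar\'e inequality, hypercontractivity, and H\"older's inequality give
\[
\Gamma(1)=\operatorname{Var}(P_{1/4}\psi)\le\sum_y\|\partial_y\psi\|_{L^q}^2
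\le\sum_y\|\partial_y\psi\|_{L^1}^{2\kappa}\|\partial_y\psi\|_{L^2}^{2-2\kappa}\le\mathcal I^\kappa .
\]
Since $\Gamma$ is nonincreasing and log-convex with $\Gamma(0)\le1$, we get $\Gamma(t)\le\mathcal I^{\kappa\min\{t,1\}}$.

Let $x$ be at distance more than $2^n$ from the ends of $\{1,\dots,N\}$. For every offset, $\sigma_x$ lies between the values at $x$ of the minus and plus states of its cell. Hence $\E|\sigma_x-\varphi_x(h)|\le2m_n$, and the same holds for $\sigma^t$. The sequence $\varphi_x(h)\varphi_x(h^t)$ is bounded, stationary, and finitely dependent, so its averages converge in $L^1$ to $m_n^2+\Gamma(t)$. It follows that
\[
\limsup_{N\to\infty}\E|Q_N(t)|\le4m_n+m_n^2+\Gamma(t).
\]
Now $m_n\le2\delta$ and Proposition~\ref{prop:proj} give \eqref{eq:main}.

For free boundary conditions, the Gaussian covariance identity (see \cite{Cbook}) expresses the ratio in \eqref{eq:super} as $\int_0^\infty e^{-t}\E Q_N(t)\,\mathrm dt$. Thus \eqref{eq:super} follows from \eqref{eq:main} and Fatou's lemma, since $\delta$ is arbitrary.
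\end{IEEEproof}

\begin{remark}[Necessity of the weak-field limit]
Let the two systems have the same deterministic boundary condition. The spin $\sigma_x$ is nondecreasing in $h_x$, and it equals the sign of $h_x$ when $\eps|h_x|>\sum_yJ_{xy}$. Hence $\E[\sigma_xh_x]\ge e^{-C/\eps^2}$, and the Hermite expansion gives $\E Q_N(t)\ge e^{-t-C/\eps^2}$. The limit $\eps\to0$ in \eqref{eq:intro} therefore cannot be omitted, in agreement with \cite{C09}.
\end{remark}

\section{Conclusion}\label{sec:con}

We have shown that a translation-invariant ferromagnet in an independent Gaussian field can be chaotic and superconcentrated in the weak-field limit. The monotonicity that excludes replica symmetry breaking does not exclude chaos, and in fact it is used at every stage of the proof.

Two questions remain. First, Theorem~\ref{thm:main} shows that $t\gg\eps^2$ suffices for chaos. We expect the overlap to stay near one for $t\ll\eps^2$, but we have not proved this. Second, the analysis concerns ground states, and an extension to low positive temperatures would require a version of Lemma~\ref{lem:interface} for Gibbs measures.

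\section{Appendices}

\subsection{Proof of Lemma~\ref{lem:comp}}

(a) By monotonicity, there is a ground state $\sigma'\le\sigma$ for $g-e$. Let $\sigma''$ be a ground state for $g-wL^{-1/2}$. Adding their optimality inequalities gives $\langle\sigma'-\sigma'',wL^{-1/2}-e\rangle\ge0$. Hence $w\sqrt L\,(s_I(\sigma')-s_I(\sigma''))\ge-2\|e\|_1$.

(b) Let $p_u$ be the sum of $\xi-\mu$ over the first $u$ sites to the right of $I$. By summation by parts, these sites contribute
\[
\sum_{u\ge1}\big((d+u)^{-3/2}-(d+u+1)^{-3/2}\big)p_u
\]
to $f-\mu b$ at distance $d$ from the right endpoint of $I$. The coefficients are positive, and their sum over $0\le d<L$ is
\begin{equation}\label{eq:abel}
u^{-3/2}-(L+u)^{-3/2}\le C\min\{u^{-3/2},Lu^{-5/2}\}.
\end{equation}
We have $p_u\ge0$ for $\lambda L\le u\le L/\lambda$, and $p_u\ge-3u$ always. The left side of $I$ is treated identically. Thus $f\ge\mu b-e$ with $\|e\|_1\le C\sqrt{\lambda L}$. Apply (a) and $b\ge L^{-1/2}$.

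(c) Let $\tilde b$ equal $b$ at the sites farther than $\lambda L$ from $I^c$, and zero elsewhere. By \eqref{eq:b}, $\|\tilde b\|_2\le C\sqrt{\ln(1/\lambda)}$ and $\|b-\tilde b\|_1\le C\sqrt{\lambda L}$. Take $g=\mu'b-(\mu'-\mu)\tilde b-wL^{-1/2}$, and apply (a) with $f=\mu b$ and $e=(\mu'-\mu)(b-\tilde b)$.

\subsection{Proof of Lemma~\ref{lem:regular}}

By symmetry it suffices to treat the plus sign. Write $\tau=\tau^{l-r,+}$, $\sigma^+=\sigma^B(b)$, and $\beta=m_l\|b\|_1$. The $o(\cdot)$ terms below refer to $\eps\to0$ and are uniform in $l$.

By Hoeffding's inequality and \eqref{eq:P}, the sums of $\tau-m_l$ over all subintervals of $B$ are $o(\ell)$, except with probability $C2^r\exp(-c2^{r/2})$. On this event, summation by parts gives $\langle b,\tau\rangle=\beta+o(\sqrt\ell)$.

For $\mu\in[\mu_0,1]$, \eqref{eq:b} and \eqref{eq:P} give $0\le\E\langle b,\tau-\sigma^B(\mu b)\rangle\le C\sqrt{\theta\ell}$. The derivative of $\cE_B(\mu b)$ in $\mu$ is $\langle b,\sigma^B(\mu b)\rangle$, so its mean is $\beta+o(\sqrt\ell)$ in this range. Its modulus is always at most $C\sqrt\ell$. Integration and Gaussian concentration show that, except with probability $Ce^{-c\mu_0^4/\eps^2}$,
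\[
2\big(\cE_B(b)-\cE_B(b/2)\big)\ge\beta-\tfrac12\mu_0^2\sqrt\ell,\qquad
\cE_B(b)-\cE_B(0)\ge\beta-C\mu_0\sqrt\ell .
\]
By convexity, the first left side is at most $\langle b,\sigma^+\rangle$. Since $\sigma^+\le\tau$, we obtain
\[
\|\tau-\sigma^+\|_1\le\sqrt\ell\,\langle b,\tau-\sigma^+\rangle\le\tfrac12\mu_0^2\ell+o(\ell),
\]
which implies \eqref{eq:R1}. The second inequality and $H_B^0(\sigma^+)\ge\cE_B(b)-\langle b,\tau\rangle$ imply \eqref{eq:R2}.

\subsection{Proof of Lemma~\ref{lem:interface}}

We take $\eta$ to be a small absolute multiple of $\delta^2$, and then take $K$ to be a sufficiently large power of $2^8$. Let $\sigma$ be a ground state on $\Lambda$ with boundary condition $\xi$ and boundary field $f$.

\emph{Step 1: An energy inequality.} Let $L$ be a power of two with $K2^{k-4r}\le L\le|\Lambda|$, and put $\ell=L/K$. Let $\tau^\pm$ be the reference configurations for the blocks of length $\ell$, and define
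\[
A=\{x:\sigma_x<\tau_x^+\},\qquad A'=\{x:\sigma_x>\tau_x^-\},\qquad\bar\tau=(\tau^++\tau^-)/2 .
\]
By \eqref{eq:sandwich} and \eqref{eq:R1}, every interval $I\subseteq\Lambda$ satisfies
\begin{equation}\label{eq:count}
\sum_{x\in I}(m-\sigma_x)=2|A\cap I|+O(\mu_0^2(|I|+\ell)),\qquad
\sum_{x\in I}(m+\sigma_x)=2|A'\cap I|+O(\mu_0^2(|I|+\ell)).
\end{equation}

Let $I$ be a union of consecutive blocks with $|I|\le4L$, and replace $\sigma$ by $\tau^+$ on $I$. By \eqref{eq:R2}, the energy internal to each block decreases by at most $C_0\mu_0\sqrt\ell$. Writing $B(x)$ for the block of $x$, the remaining energy changes by
\[
2\sum_{x\in A\cap I}\Big(f_x+\sum_{y\in\Lambda\setminus B(x)}J_{xy}\,\sigma_y\mathbf 1_{\{y\notin A\cap I\}}\Big).
\]
Here $\sigma_y\mathbf 1_{\{y\notin A\cap I\}}=\bar\tau_y+\mathbf 1_{A'}(y)-\mathbf 1_{A\setminus I}(y)$. By \eqref{eq:R1}, the sum of $\bar\tau$ over $u$ consecutive sites next to a block has modulus at most $\min\{u,\mu_0^2(\ell+u)\}$. Hence \eqref{eq:abel} bounds the contribution of $\bar\tau$ by $C\mu_0\sqrt\ell$ per block. There are at most $4K$ blocks, and the total energy cannot increase. Therefore
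\begin{equation}\label{eq:energy}
J'(A\cap I,A')\le J(A\cap I,A\setminus I)-\sum_{x\in A\cap I}f_x+C\sqrt{L/K},
\end{equation}
where $J'$ counts only pairs in different blocks.

\emph{Step 2: Clean points.} For $z\in\Lambda$, put
\[
a(z,T)=\frac1T\Big|\sum_{y\in\Lambda,\ |y-z|\le T}(m-\sigma_y)\Big|\le6 .
\]
Call $z$ \emph{clean at scale $L$} if $\sum_{i\ge0}2^{-i/4}a(z,2^iL)\le\eta$, and either $\xi\ge0$ or $\operatorname{dist}(z,\Lambda^c)\ge L/\eta^2$. We claim that, for $L$ as in Step 1, such a point is clean at scale $L/2$. Since $2^{-1/4}<0.9$, it suffices to show that $a(z,L/2)\le\eta/10$.

Suppose otherwise. By \eqref{eq:count}, $A$ has at least $\eta L/50$ points within distance $L/2$ of $z$. For every $T\ge L$, it has at most $C\eta T(T/L)^{1/4}$ points within distance $T$. Also $A'$ has at least $\delta L/2+\ell$ points within distance $L$. Choose $u$ uniformly from $\{L/2,\dots,L\}$, and let $I$ be the union of the blocks meeting $[z-u,z+u]$. The left side of \eqref{eq:energy} is at least $c\delta\eta\sqrt L$.

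We bound the mean over $u$ of the right side.
\begin{itemize}
\item Pairs with $|x-y|\le\ell$ contribute at most $C\sqrt\ell$.
\item A pair with $\ell<|x-y|\le4L$ is separated by $I$ with probability at most $C|x-y|/L$. Both points lie in a set of size at most $C\eta L$, so these pairs contribute at most $C(\eta L)^{3/2}/L$.
\item Pairs with $|x-y|>4L$ contribute at most $C\eta L\sum_{i\ge0}\eta(2^iL)^{-1/2}2^{i/4}\le C\eta^2\sqrt L$.
\item We have $-f_x\le C\eta L^{-1/2}$ on $I$, so the boundary field contributes at most $C\eta^2\sqrt L$.
\end{itemize}
Thus $c\delta\eta\le C(\eta^{3/2}+K^{-1/2})$, contrary to the choice of $\eta$ and $K$. This proves the claim.

Suppose that both endpoints of a block $W$ of level at least $k-3r$ are clean at scale $2^{r/2}|W|$, and that $\operatorname{dist}(W,\Lambda^c)>2^{r/2}|W|$. They are then clean at all dyadic scales down to $2^{-r/2}|W|$. By \eqref{eq:count}, the relevant adjacent averages are at least $m-C\eta\ge\delta/2\ge3\mu_0$. Hence $W$ is positive.

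\emph{Step 3: Proof of (a).} Let $I$ be a block of length $L$. The right side of \eqref{eq:energy} is at most $C\sqrt L$ by \eqref{eq:b}. Divide $I$ into $\sqrt K$ pieces $P$ of length $L_1=L/\sqrt K$. The left side is at least $L_1^{-3/2}\sum_P(|A\cap P||A'\cap P|-L_1\ell)$. Hence some piece has $|A\cap P||A'\cap P|\le CK^{-1/4}L_1^2$. By \eqref{eq:count}, one of the two factors is at most $CK^{-1/4}L_1/\delta$.

Suppose that it is the first factor. For $z$ in the middle half of $P$, the series defining cleanliness at scale $L_1K^{-1/8}$ is at most $CK^{-1/8}/\delta+CK^{-1/32}\le\eta$. The distance condition also holds, so $z$ is clean at this scale. For the second factor the same conclusion holds for $-\sigma$, which is a ground state for $-h$ and $-\xi$.

By Step 2, every block of length $L$ therefore contains a block of length $L/K$ whose points are all clean at scale $L/K$, either all for $\sigma$ or all for $-\sigma$. Apply this with $L=|\Lambda|,|\Lambda|/K,\dots$ as long as $L/K\ge2^{k-r/2}$. Each round covers a fraction $1/K$ of what remains, and there are $\lfloor r/(2\log_2K)\rfloor$ rounds. Every covered block of level $k-r$ is positive or negative.

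\emph{Step 4: Proof of (b).} Here $f=\mu_0b\ge0$. Taking $I=\Lambda$ and $L=|\Lambda|$ in \eqref{eq:energy} gives $|A||A'|\le CK^{-1/2}L^2$. Thus $\min\{|A|,|A'|\}\le CK^{-1/2}L/\delta$.

If $A'$ were the smaller set, then $\sigma=\tau^-+2\cdot\mathbf 1_{A'}$, together with \eqref{eq:b}, \eqref{eq:R1}, and summation by parts, would give $\langle b,\sigma\rangle\le-\delta\sqrt L/2$. However, convexity and \eqref{eq:sign} give
\[
\langle b,\sigma\rangle\ge\frac{\cE_\Lambda(\mu_0b)-\cE_\Lambda(-\mu_0b)}{2\mu_0}\ge-\frac{\delta\sqrt L}{4}.
\]
Hence $A$ is the smaller set, and every point is clean at scale $|\Lambda|$. Step 2 completes the proof.

\subsection{Proof of Lemma~\ref{lem:rare}}

By Theorem~\ref{thm:slow}, $m_k\ge\delta$ and $m_{k-1}-m_k\le\theta$ for all $k\le n+R$. For $4r\le k\le n-2r$, a level-$(k+r)$ interval lies in one cell with probability at least $1-2^{-r}$. Proposition~\ref{prop:two} and stationarity give $|\E s_k^2-m_k^2|\le C\rho$. Since $\E s_k^2$ is nonincreasing and lies in $[m_n^2,1]$, \eqref{eq:P} extends this to
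\[
\big|\E s_k^2-m_{\min\{k,n\}}^2\big|\le C\rho\qquad\text{for all }k\ge0 .
\]
Together with \eqref{eq:v}, this proves the first assertion and the bound $\gamma_k\le CR\rho$. The bound on $\sum_k\gamma_k$ follows by telescoping, because $n2^{-R/10}\le1$ by Theorem~\ref{thm:length}.

Fix an interval $D$ of level $k\in[3R,n-3R]$, and let $w$ be the power of two in $[\eps^3,2\eps^3)$. Except with probability $C2^{-2R}$, the $2^{R+1}|D|$-neighborhood of $D$ lies in one cell, and we restrict attention to this event.

\emph{Step 1: The surroundings of $D$ are flat.} For every power of two $T\in[2^{-R}|D|,2^R|D|]$, consider the first $2/w$ intervals of length $wT$ on each side of $D$. There are $O(R/w)$ such intervals. Each is joined to $D$ by $O(R/w)$ steps, where a step passes to an adjacent interval of equal length, or between an interval and one of its halves. By \eqref{eq:v}, the change of the $\hat\sigma$-average in one step has second moment at most $4\gamma_k$.

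By Chebyshev's inequality, except with probability $\eps^{-C}\gamma_k$, all these averages are within $w$ of $s_D(\hat\sigma)$. The average over any interval adjacent to $D$ of length in $[2^{-R}|D|,2^R|D|]$ is then within $3w$ of $s_D(\hat\sigma)$.

\emph{Step 2: The common value is near $\pm m_k$.} The events of Proposition~\ref{prop:two} for the level-$(k-R)$ blocks of $D$ are independent. At least half of them occur, except with probability $e^{-c2^R}$. In that case at least a third of the level-$(k-R-r)$ blocks $W$ satisfy $\big||s_W(\hat\sigma)|-m_k\big|\le w/2$. The average over $W$ of $(s_W(\hat\sigma)-s_D(\hat\sigma))^2$ has mean at most $\gamma_k$. Therefore
\[
\Pr\big[\,\big||s_D(\hat\sigma)|-m_k\big|>w\,\big]\le\eps^{-C}\gamma_k .
\]

The exceptional events so far contribute at most $\eps^{-C}\gamma_k$ to $\E|\Delta_k|$. Outside them, suppose that $s_D(\hat\sigma)>0$; the other case is bounded identically after reversing signs. Put $\mu=m_k-5w$ and $\tau=\tau^{k-R,+}$. Lemma~\ref{lem:comp}(b) gives $s_D(\hat\sigma)\ge S_D(\mu b)-C2^{-R/2}/w$. Since $\hat\sigma\le\tau$ on $D$,
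\[
|\Delta_k|\le|s_{D'}(\tau)-s_{D''}(\tau)|+2\big(s_D(\tau)-s_D(\hat\sigma)\big).
\]
The averages of $\tau$ here have mean $m_{k-R}$ and standard deviation at most $C2^{-R/2}$. It thus suffices to prove
\begin{equation}\label{eq:deficit}
\E\big(m_{k-R}-S_D(\mu b)\big)^+\le C\gamma_k^{0.9}.
\end{equation}

\emph{Step 3: Proof of \eqref{eq:deficit}.} Let $\mu'=\min\{1,m_{k-R}+2w\}$. We first show that
\begin{equation}\label{eq:muprime}
m_{k+R}\le M_k(\mu')+C2^{-R/5}.
\end{equation}
This is immediate if $\mu'=1$. Otherwise, consider the plus state of a level-$(k+R)$ interval, and a level-$k$ block $B$ farther than $2^{R/2}|B|$ from its ends. The state is bounded above by $\tau^{k-R,+}$. By Hoeffding's inequality, except with probability at most $2^{-R}$, its averages over the intervals adjacent to $B$ of length in $[2^{-R/2}|B|,2^{R/2}|B|]$ are all at most $m_{k-R}+w$. The upper version of Lemma~\ref{lem:comp}(b), averaged over $B$, gives \eqref{eq:muprime}.

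Since $S_D(\mu'b)\le s_D(\tau)$, it follows from \eqref{eq:muprime} that $\E(m_{k-R}-S_D(\mu'b))^+\le C\gamma_k$. Now $0\le\mu'-\mu\le8w$. Lemma~\ref{lem:comp}(c), with $\lambda=2^{-R}$, provides a deterministic $g$ such that
\[
\|\mu'b-g\|_2\le Cw\sqrt R\le\eps,\qquad S_D(\mu b)\ge S_D(g)-C2^{-R/2}/w .
\]
Replacing $\mu'b$ by $g$ amounts to a shift of $h$ of norm at most one. The second inequality in \eqref{eq:holder} therefore gives \eqref{eq:deficit}.

\begin{thebibliography}{99}
\bibitem{IM} Y. Imry and S.-K. Ma, ``Random-field instability of the ordered state of continuous symmetry,'' \emph{Phys. Rev. Lett.}, vol. 35, 1975.
\bibitem{COP1} M. Cassandro, E. Orlandi, and P. Picco, ``Phase transition in the 1d random field Ising model with long range interaction,'' \emph{Commun. Math. Phys.}, vol. 288, 2009.
\bibitem{DHM} J. Ding, F. Huang, and J. Maia, ``Phase transitions in low-dimensional long-range random field Ising models,'' preprint, 2024.
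\bibitem{AW} M. Aizenman and J. Wehr, ``Rounding effects of quenched randomness on first-order phase transitions,'' \emph{Commun. Math. Phys.}, vol. 130, 1990.
\bibitem{COP2} M. Cassandro, E. Orlandi, and P. Picco, ``Typical Gibbs configurations for the 1d random field Ising model with long range interaction,'' \emph{Commun. Math. Phys.}, vol. 309, 2012.
\bibitem{FH} D. S. Fisher and D. A. Huse, ``Ordered phase of short-range Ising spin-glasses,'' \emph{Phys. Rev. Lett.}, vol. 56, 1986.
\bibitem{BM} A. J. Bray and M. A. Moore, ``Chaotic nature of the spin-glass phase,'' \emph{Phys. Rev. Lett.}, vol. 58, 1987.
\bibitem{C09} S. Chatterjee, ``Disorder chaos and multiple valleys in spin glasses,'' arXiv:0907.3381, 2009.
\bibitem{C23} S. Chatterjee, ``Spin glass phase at zero temperature in the Edwards--Anderson model,'' preprint, 2023.
\bibitem{CKS} W.-K. Chen, H. Kim, and A. Sen, ``Disorder chaos in short-range, diluted, and L\'evy spin glasses,'' arXiv:2404.09409, 2024.
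\bibitem{KRZ} F. Krzakala, F. Ricci-Tersenghi, and L. Zdeborov\'a, ``Elusive spin-glass phase in the random field Ising model,'' \emph{Phys. Rev. Lett.}, vol. 104, 2010.
\bibitem{C15} S. Chatterjee, ``Absence of replica symmetry breaking in the random field Ising model,'' \emph{Commun. Math. Phys.}, vol. 337, 2015.
\bibitem{C24} S. Chatterjee, ``Features of a spin glass in the random field Ising model,'' arXiv:2307.07634, 2023.
\bibitem{AR} M. Alava and H. Rieger, ``Chaos in the random field Ising model,'' \emph{Phys. Rev. E}, vol. 58, 1998.
\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre, and O. Savin, ``Nonlocal minimal surfaces,'' \emph{Commun. Pure Appl. Math.}, vol. 63, 2010.
\bibitem{DZ} J. Ding and Z. Zhuang, ``Long range order for random field Ising and Potts models,'' \emph{Commun. Pure Appl. Math.}, vol. 77, 2024.
\bibitem{AP} M. Aizenman and R. Peled, ``A power-law upper bound on the correlations in the 2D random field Ising model,'' \emph{Commun. Math. Phys.}, vol. 372, 2019.
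\bibitem{BKS} I. Benjamini, G. Kalai, and O. Schramm, ``Noise sensitivity of Boolean functions and applications to percolation,'' \emph{Publ. Math. IH\'ES}, vol. 90, 1999.
\bibitem{KMS} N. Keller, E. Mossel, and A. Sen, ``Geometric influences II: Correlation inequalities and noise sensitivity,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, vol. 50, 2014.
\bibitem{Cbook} S. Chatterjee, \emph{Superconcentration and Related Topics}. Springer, 2014.
\end{thebibliography}
\end{document}
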